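\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\title{A short proof of weak propagation of chaos\\
for McKean--Vlasov branching diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
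We give a short proof of the weak convergence rate $1/N$, due to Cao, Ren and Tan,
for the empirical measure of branching diffusions with mean-field interaction.
The value function is never differentiated.
Gronwall's lemma shows that it changes only to second order along a measure-valued
martingale, and we split each short time step of the particle system into small
martingale increments by revealing the Brownian motions one at a time.
The argument needs no master equation, no It\^o formula for functionals of measures,
no ellipticity and no initial density.
We also show that the rate requires a second moment condition on the offspring law,
which is implicit in the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a McKean--Vlasov equation, a particle interacts with its own law.
Such an equation describes a typical member of a large system of particles which
interact through their empirical measure, and the convergence of the system to this
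limit is known as propagation of chaos, cf.~\cite{Sznitman}.

\vspace{0.5em}

When the particles also die and reproduce, the law is replaced by the mean measure of
the population, whose mass varies in time.
Mean-field limits of birth--death diffusions were obtained in \cite{FM}, and with a
rate in \cite{FMH}.
Claisse, Kang and Tan \cite{CKT} introduced general McKean--Vlasov branching diffusions
and proved propagation of chaos without a rate.
In that framework, Cao, Ren and Tan \cite[Theorem 2.17]{CRT} compared the empirical
measure $\mu^N_T$ with the limiting mean measure $\mu_T$ through the estimate
\[
\big|G(\mu_T)-\E[G(\mu^N_T)]\big|\leq C/N
\]
for smooth functionals $G$.
Theirs is the only proof that we know.
It uses the master equation method developed for non-branching systems in
\cite{DLR,CST}.
They lift the dynamics to a McKean--Vlasov equation on $\R^{d+1}$, differentiate the
lifted flow twice in the measure as in \cite{BLPR}, return to $\R^d$ through a
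uniqueness theorem for non-degenerate Fokker--Planck equations, and apply a functional
It\^o formula to the value function $U$.

\vspace{0.5em}

Our aim is to reach the same estimate without these four steps.
For a random measure $\nu$ and a deterministic measure $\lambda$, we consider
\[
\Delta(\nu,\lambda):=\|\E\nu-\lambda\|_*+\E\|\nu-\lambda\|^2,
\]
where $\|\cdot\|$ is the bounded Lipschitz norm and $\|\cdot\|_*$ is a weaker norm.
The proof rests on two observations.
First, the limiting flow increases $\Delta$ by at most a constant factor, so that
$|\E U(t,\nu)-U(t,\lambda)|\leq C\Delta(\nu,\lambda)$.
A martingale increment therefore costs only the square of its norm.
Second, over a short time $h$, the motion of $\mu^N$ about its mean can be split into
$O(N)$ martingale increments of size $\sqrt h/N$, one for each Brownian motion, and one
last increment which contains the branching.
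The cost of the time step is then of order $h/N$.
We never couple two branching mechanisms, so the death rate and the offspring law may be
merely measurable, as in \cite{CRT}.

\vspace{0.5em}

Several ingredients are borrowed.
Following the value function along the particle system is the strategy of
\cite{CRT,CST,DLR}, and the separation into stability of the limit and consistency of
the particle system is that of Gr\"unbaum \cite{Grunbaum} and of Mischler, Mouhot and
Wennberg \cite{MMW}.
Summing second order errors over one variable at a time is Lindeberg's device, which
also underlies the inequalities of \cite{ES,Pisier}.
The interpolation that we use at time $0$ is taken from Jourdain and Tse \cite{JT}, and
our Feynman--Kac weight is the extra coordinate of the lift in \cite{CRT}.
The two observations above are, to our knowledge, new in this problem.

\vspace{0.5em}

Section~\ref{sec:results} describes the model and states the theorem, which is proved
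in Section~\ref{sec:proofs}.
Appendix~\ref{app:linear} recalls some classical estimates for linear diffusions, and
Appendix~\ref{app:example} contains an example on the role of the offspring variance.

\section{Main results}\label{sec:results}

After fixing the notation in Section~\ref{sec:prelim}, we describe the two branching
processes in Section~\ref{sec:model} and give the assumptions and the theorem in
Section~\ref{sec:theorem}.

\subsection{Preliminaries}\label{sec:prelim}

Let $\cM$ be the set of nonnegative finite measures on $\R^d$, and $\cM_2$ the subset of
those with a finite second moment.
For a function $f$ on $\R^d$ and a finite signed measure $\eta$, set
$\la f,\eta\ra:=\int f\,\d\eta$ and
\begin{align*}
|f|_1&:=\max\big(\sup|f|,\,\mathrm{Lip}(f)\big),&
|f|_3&:=\max_{|k|\leq2}|\partial^kf|_1,\\
\|\eta\|&:=\sup_{|f|_1\leq1}\la f,\eta\ra,&
\|\eta\|_*&:=\sup_{|f|_3\leq1}\la f,\eta\ra .
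\end{align*}
Thus $\|\eta\|_*\leq\|\eta\|$, and $\|\nu\|$ is the total mass of $\nu\in\cM$.
The bounded Lipschitz distance $\|\nu-\mu\|$ makes $\cM$ complete and separable, and
metrizes weak convergence, cf.~\cite[Chapter 8]{Bogachev}.
The mean of a random measure $\nu$ is defined by $\la f,\E\nu\ra:=\E\la f,\nu\ra$.
Conditional means are defined in the same way from regular conditional laws.

\begin{defn}[Smooth functionals]\label{def:smooth}
A functional $F:\cM_2\to\R$ is \emph{$L$-smooth} if there is a function
$\delta_\mu F:\cM_2\times\R^d\to\R$ such that, for all $\lambda,\nu\in\cM_2$,
\begin{gather*}
F(\nu)-F(\lambda)
=\int_0^1\big\la\delta_\mu F\big(\lambda+u(\nu-\lambda),\cdot\big),\nu-\lambda\big\ra\,\d u,\\
|\delta_\mu F(\lambda,\cdot)|_3\leq L,\qquad
|\delta_\mu F(\nu,\cdot)-\delta_\mu F(\lambda,\cdot)|_1\leq L\|\nu-\lambda\|.
\end{gather*}
\end{defn}

\subsection{The McKean--Vlasov branching diffusion}\label{sec:model}

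Fix $T>0$.
The drift $b$, the diffusion matrix $\sigma$, the death rate $\gamma\in[0,\bar\gamma]$
and the offspring law $(p_l)_{l\geq0}$ are Borel functions of
$(t,x,\mu)\in[0,T]\times\R^d\times\cM_2$.
We put $c:=\gamma(\sum_llp_l-1)$ and
\[
A_{t,\mu}f(x):=b(t,x,\mu)\cdot Df(x)
+\tfrac12\mathrm{tr}\big(\sigma\sigma^{\mathsf T}(t,x,\mu)D^2f(x)\big)+c(t,x,\mu)f(x).
\]

Particles carry labels from a countable set.
Each label $k$ has a Brownian motion $W^k$ and a Poisson random measure $Q^k$ on
$[0,T]\times[0,\bar\gamma]\times[0,1]$ with Lebesgue intensity.
These noises are independent of each other and of the initial population.
In an environment $(m_t)$, a living particle $k$ moves according to
\begin{equation}\label{eq:motion}
\d X^k_t=b(t,X^k_t,m_t)\,\d t+\sigma(t,X^k_t,m_t)\,\d W^k_t .
\end{equation}
It dies at the first atom $(t,z,u)$ of $Q^k$ after its birth with
$z\leq\gamma(t,X^k_t,m_{t-})$.
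It is then replaced, at its current position, by $l$ new particles, where $l$ is drawn
from $(p_l(t,X^k_t,m_{t-}))_{l\geq0}$ by means of $u$.

Let $K_t$ be the set of living labels.
The \emph{McKean--Vlasov branching diffusion} is the process whose environment is its
own mean measure,
\[
m_t=\mu_t:=\E\sum_{k\in K_t}\delta_{X^k_t}.
\]

\paragraph{Finite-population branching process}
This process starts from $N$ independent copies of the initial population above, with
counting measures $\zeta_1,\dots,\zeta_N$.
Its environment is the empirical measure
\[
m_t=\mu^N_t:=\frac1N\sum_{k\text{ alive at time }t}\delta_{X^k_t}.
\]
Both processes are the strong solutions considered in \cite{CRT}; see also \cite{CKT}
for the construction.
For the finite-population process, $\cF_t$ denotes the $\sigma$-field generated by the
initial state and the noises up to time $t$, and $\cW$ the one generated by all the
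Brownian paths on $[0,T]$.

\subsection{Quantitative weak propagation of chaos}\label{sec:theorem}

\begin{assu}\label{ass:main}
There are finite constants $L$ and $M$ such that:

\emph{(i)} $\sum_llp_l\leq M$, and $G:\cM_2\to\R$ is $L$-smooth;

\emph{(ii)} for every scalar entry $g$ of $b,\sigma,c$ and all $t,x,\lambda,\nu$, the
functional $g(t,x,\cdot)$ is $L$-smooth, and
\[
|g(t,\cdot,\lambda)|_3\leq L,\qquad
|g(t,\cdot,\nu)-g(t,\cdot,\lambda)|_1\leq L\|\nu-\lambda\|;
\]

\emph{(iii)} $\mu_0\in\cM_2$ and $\E[(\#K_0)^2]<\infty$.
\end{assu}

\begin{thm}[Weak propagation of chaos]\label{thm:main}
Let Assumption~\ref{ass:main} hold, and set
\[
V_N:=\E\int_0^T\Big\la\Big(\gamma\sum_l(l-1)^2p_l\Big)(t,\cdot,\mu^N_t),\,\mu^N_t\Big\ra\,\d t.
\]
There is a constant $C$, depending only on $d,T,L,M,\bar\gamma$ and $\E[(\#K_0)^2]$,
such that for all $N\geq1$,
\[
\big|G(\mu_T)-\E[G(\mu^N_T)]\big|\leq\frac{C\,(1+V_N)}{N}.
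\]
If $\gamma\sum_l(l-1)^2p_l$ is bounded, then $\sup_NV_N<\infty$ and the error is
$O(1/N)$.
\end{thm}

\begin{rem}
\emph{(i)} The hypotheses of \cite[Theorem 2.17]{CRT} imply Assumption~\ref{ass:main}.
They require the coefficients, their first two derivatives in $x$, and the functions
$\delta_\mu F$, $D_x\delta_\mu F$, $D_x^2\delta_\mu F$ for $F=G$ and $F=g(t,x,\cdot)$,
to be bounded and Lipschitz in the space and measure variables.
We do not use their conditions on second derivatives in the measure, the non-degeneracy
of $\sigma$, or the density and the moment of order $2+\delta$ of $\mu_0$.

\emph{(ii)} The statement in \cite{CRT} lists no condition on the offspring variance.
However, the term $V_N/N$ appears in the last inequality of the proof of that theorem
\cite[Section 3.3]{CRT}, where $V_N$ is treated as bounded.
Some such condition is unavoidable: Appendix~\ref{app:example} gives an example which
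satisfies all the listed hypotheses and whose error is not $O(1/N)$.
Theorem~\ref{thm:main} is thus the result of \cite{CRT} with this dependence made
explicit.
\end{rem}

\section{Proofs}\label{sec:proofs}

We construct the limiting flow in Section~\ref{sec:flow} and estimate the value function
in Section~\ref{sec:value}.
Section~\ref{sec:step} treats one time step of the particle system, and
Section~\ref{sec:end} adds up the steps.

Throughout, $C$ has the dependence stated in Theorem~\ref{thm:main} and may change from
line to line, while $C_R$ may also depend on $R$.
The functions $b,\sigma,c,G$ and their linear derivatives are Lipschitz in the measure.
We extend them by continuity from $\cM_2$ to $\cM$, which preserves
Assumption~\ref{ass:main}.
By the product rule, the entries of $\sigma\sigma^{\mathsf T}$ also satisfy
Assumption~\ref{ass:main}(ii), with a larger constant.
Hence
\begin{equation}\label{eq:A}
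|A_{t,\lambda}f|_1\leq C|f|_3,\qquad
|(A_{t,\nu}-A_{t,\lambda})f|_1\leq C|f|_3\,\|\nu-\lambda\|.
\end{equation}

\subsection{The nonlinear Fokker--Planck flow}\label{sec:flow}

Given a deterministic Borel path $\alpha$ in $\cM$, let $X^{s,x}$ solve
\eqref{eq:motion} in the environment $\alpha$, starting from $x$ at time $s$.
Define
\[
P^\alpha_{s,t}f(x):=\E\Big[f(X^{s,x}_t)\exp\int_s^tc(r,X^{s,x}_r,\alpha_r)\,\d r\Big],
\qquad
\la f,\lambda P^\alpha_{s,t}\ra:=\la P^\alpha_{s,t}f,\lambda\ra .
\]
The next lemma collects classical facts about ordinary SDEs; see
Appendix~\ref{app:linear}.

\begin{lem}\label{lem:linear}
For all paths $\alpha,\beta$, all $\lambda\in\cM$ and all $s\leq r\leq t$:

\emph{(i)} $P^\alpha_{s,r}P^\alpha_{r,t}=P^\alpha_{s,t}$, and
$P^\alpha_{s,t}f=f+\int_s^tP^\alpha_{s,u}A_{u,\alpha_u}f\,\d u$ if $|f|_3<\infty$;

\emph{(ii)} $|P^\alpha_{s,t}f|_k\leq C|f|_k$ for $k=1,3$;

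\emph{(iii)} $\|\lambda P^\alpha_{s,t}-\lambda\|\leq C\|\lambda\|\sqrt{t-s}$, and
\[
\|\lambda P^\alpha_{s,t}-\lambda P^\beta_{s,t}\|^2
\leq C\|\lambda\|^2\int_s^t\|\alpha_u-\beta_u\|^2\,\d u.
\]
\end{lem}

A \emph{solution} of the Fokker--Planck equation on $[s,T]$ is a continuous path
$(\nu_t)$ in $\cM$ such that
\begin{equation}\label{eq:FP}
\la f,\nu_t\ra=\la f,\nu_s\ra+\int_s^t\la A_{r,\nu_r}f,\nu_r\ra\,\d r
\qquad\text{whenever }|f|_3<\infty .
\end{equation}

\begin{lem}\label{lem:flow}
\emph{(i)} For a solution $(\nu_t)$, a path $\alpha$ and $|f|_3<\infty$, the functions
$\phi_r:=P^\alpha_{r,t}f$ satisfy Duhamel's formula
\begin{equation}\label{eq:duhamel}
\la f,\nu_t\ra=\la\phi_s,\nu_s\ra
+\int_s^t\big\la(A_{r,\nu_r}-A_{r,\alpha_r})\phi_r,\nu_r\big\ra\,\d r .
\end{equation}

\emph{(ii)} Exactly one solution $t\mapsto\Phi_{s,t}\lambda$ starts from $\lambda\in\cM$
at time $s$.
It satisfies $\|\Phi_{s,t}\lambda\|\leq C\|\lambda\|$ and
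$\|\Phi_{s,t}\lambda-\lambda\|\leq C\|\lambda\|\sqrt{t-s}$.
If $\|\lambda\|\leq R$, then
\begin{equation}\label{eq:stab}
\|\Phi_{s,t}\nu-\Phi_{s,t}\lambda\|\leq C_R\|\nu-\lambda\|\qquad\text{for every }\nu\in\cM.
\end{equation}
\end{lem}

\begin{proof}
(i) For $r<r'$, equation \eqref{eq:FP} and Lemma~\ref{lem:linear}(i) give
\[
\la\phi_{r'},\nu_{r'}\ra-\la\phi_r,\nu_r\ra
=\int_r^{r'}\Big(\la A_{u,\nu_u}\phi_{r'},\nu_u\ra
-\la A_{u,\alpha_u}\phi_{r'},\nu_rP^\alpha_{r,u}\ra\Big)\,\d u .
\]
Sum this over a partition of $[s,t]$ and let the mesh tend to $0$.
By Lemma~\ref{lem:linear}(iii), $\nu_rP^\alpha_{r,u}\to\nu_u$ in $\cM$ and
$\phi_{r'}\to\phi_u$ uniformly.
Since $|\phi_{r'}|_3$ is bounded, the first two derivatives also converge uniformly, by
interpolation.
In view of \eqref{eq:A}, the limit is \eqref{eq:duhamel}.

(ii) By \eqref{eq:duhamel} with $\alpha=\nu$ and Lemma~\ref{lem:linear}(i), the solutions
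starting from $\lambda$ are exactly the fixed points of the map
$\alpha\mapsto(\lambda P^\alpha_{s,t})_{t\in[s,T]}$ on $C([s,T];\cM)$.
By Lemma~\ref{lem:linear}(iii), an iterate of this map is a contraction.
This gives existence, uniqueness and the first two bounds.
For two solutions $\nu_t=\nu P^\nu_{s,t}$ and $\lambda_t=\lambda P^\lambda_{s,t}$, write
$\nu_t-\lambda_t=(\nu-\lambda)P^\nu_{s,t}+\lambda(P^\nu_{s,t}-P^\lambda_{s,t})$.
Lemma~\ref{lem:linear} yields
\[
\|\nu_t-\lambda_t\|^2\leq C\|\nu-\lambda\|^2+CR^2\int_s^t\|\nu_r-\lambda_r\|^2\,\d r,
\]
and \eqref{eq:stab} follows from Gronwall's lemma.
\end{proof}

\subsection{The value function}\label{sec:value}

Define $U(t,\lambda):=G(\Phi_{t,T}\lambda)$.
By Lemma~\ref{lem:flow}(ii),
\begin{equation}\label{eq:U}
U(t,\Phi_{s,t}\lambda)=U(s,\lambda),\qquad|U(t,\lambda)-G(0)|\leq C\|\lambda\|.
\end{equation}
For $\lambda\in\cM$ and a random measure $\nu$ with $\E\|\nu\|^2<\infty$, recall that
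\[
\Delta(\nu,\lambda)=\|\E\nu-\lambda\|_*+\E\|\nu-\lambda\|^2 .
\]
If $F$ is $L$-smooth, then $F(\nu)-F(\lambda)$ differs from
$\la\delta_\mu F(\lambda,\cdot),\nu-\lambda\ra$ by at most $L\|\nu-\lambda\|^2$, so that
\begin{equation}\label{eq:taylor}
|\E F(\nu)-F(\lambda)|\leq L\,\Delta(\nu,\lambda).
\end{equation}
The following proposition says that $U$ inherits this inequality.
It replaces all the estimates on the derivatives of $U$.

\begin{prop}\label{prop:gap}
If $\|\lambda\|\leq R$, then for all $s\in[0,T]$,
\begin{equation}\label{eq:gap}
|\E U(s,\nu)-U(s,\lambda)|\leq C_R\,\Delta(\nu,\lambda).
\end{equation}
\end{prop}

\begin{proof}
Let $\nu_t:=\Phi_{s,t}\nu$, $\lambda_t:=\Phi_{s,t}\lambda$ and
$\Delta_t:=\Delta(\nu_t,\lambda_t)$.
Fix $t$ and $|f|_3\leq1$.
Let $\phi_r:=P^\lambda_{r,t}f$ be computed along the deterministic path $(\lambda_r)$,
so that $|\phi_r|_3\leq C$, and put $D_r:=(A_{r,\nu_r}-A_{r,\lambda_r})\phi_r$.
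Subtracting the formulas \eqref{eq:duhamel} for the two solutions, we get
\[
\la f,\nu_t-\lambda_t\ra=\la\phi_s,\nu-\lambda\ra
+\int_s^t\Big(\la D_r,\lambda_r\ra+\la D_r,\nu_r-\lambda_r\ra\Big)\,\d r .
\]
Now take expectations.
The first term contributes at most $C\|\E\nu-\lambda\|_*$.
Inequality \eqref{eq:taylor}, applied to the entries of $b,\sigma\sigma^{\mathsf T},c$
at $(r,x)$, gives $|\E D_r(x)|\leq C\Delta_r$ for every $x$.
By \eqref{eq:A}, $|\la D_r,\nu_r-\lambda_r\ra|\leq C\|\nu_r-\lambda_r\|^2$.
Take the supremum over $f$, and add the bound
$\E\|\nu_t-\lambda_t\|^2\leq C_R\Delta_s$ from \eqref{eq:stab}.
This gives
\[
\Delta_t\leq C_R\Delta_s+C_R\int_s^t\Delta_r\,\d r .
\]
Hence $\Delta_T\leq C_R\Delta_s$, and \eqref{eq:taylor} for $F=G$ concludes the proof.
\end{proof}

We use \eqref{eq:gap} in two ways.
First, let $\cG$ be a $\sigma$-field and $S:=\E[\nu\,|\,\cG]$.
Applying \eqref{eq:gap} to the conditional law of $\nu$ gives
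\begin{equation}\label{eq:mart}
\big|\E[U(t,\nu)\,|\,\cG]-U(t,S)\big|\leq C_R\,\E\big[\|\nu-S\|^2\,\big|\,\cG\big]
\quad\text{on }\{\|S\|\leq R\}.
\end{equation}
Second, let $\lambda,\lambda'$ be deterministic with masses at most $R$.
Cut the segment between them into $n$ equal parts and apply \eqref{eq:gap} to each part.
The quadratic terms add up to $C_R\|\lambda'-\lambda\|^2/n$, so letting $n\to\infty$
gives
\begin{equation}\label{eq:lip}
|U(t,\lambda')-U(t,\lambda)|\leq C_R\|\lambda'-\lambda\|_* .
\end{equation}

\subsection{One time step of the particle system}\label{sec:step}

Let $\Lambda_{s,t}$ be the number of births plus the number of deaths in $(s,t]$,
divided by $N$.
A death with $l$ children contributes $(l+1)/N$.
Let $\bM$ be the compensated process
\[
\bM_t:=\Lambda_{0,t}
-\int_0^t\Big\la\Big(\gamma\sum_l(l+1)p_l\Big)(r,\cdot,\mu^N_r),\mu^N_r\Big\ra\,\d r .
\]
We may assume from now on that $V_N<\infty$.

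\begin{lem}\label{lem:branch}
For $s\leq t$,
\begin{align}
\E[\Lambda_{s,t}\,|\,\cF_s\vee\cW]&\leq C(t-s)\|\mu^N_s\|,\label{eq:L1}\\
\Lambda_{s,t}&\leq C(t-s)\|\mu^N_s\|+C\sup_{r\in[s,t]}|\bM_r-\bM_s|.\label{eq:L2}
\end{align}
Moreover, $\sup_t\E\|\mu^N_t\|\leq C$, and $\bM$ is a martingale with
$\E\bM_T^2\leq C(1+V_N)/N$.
\end{lem}

\begin{proof}
Since $\|\mu^N_r\|\leq\|\mu^N_s\|+\Lambda_{s,r}$, we have
\[
\Lambda_{s,t}\leq\bar\gamma(M+1)\int_s^t\big(\|\mu^N_s\|+\Lambda_{s,r}\big)\,\d r+\bM_t-\bM_s .
\]
Gronwall's lemma, applied pathwise, gives \eqref{eq:L2}.
The Poisson measures are independent of $\cW$ and of the initial state, so $\bM$ is a
local martingale for the larger filtration $(\cF_t\vee\cW)$ as well.
Stop when $\Lambda_{s,\cdot}$ exceeds $k$, take conditional expectations, apply
Gronwall's lemma and let $k\to\infty$.
This proves \eqref{eq:L1}, and hence $\sup_t\E\|\mu^N_t\|\leq C$, without using that
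$V_N$ is finite.
Finally, $(l+1)^2=(l-1)^2+4l$, so the expected quadratic variation of $\bM$ is at most
$C(1+V_N)/N$.
\end{proof}

Apply the usual It\^o formula to each particle and compensate the Poisson measures.
For $|f|_3<\infty$, this shows that
\begin{equation}\label{eq:mp}
\la f,\mu^N_t\ra-\int_0^t\la A_{r,\mu^N_r}f,\mu^N_r\ra\,\d r\quad\text{is a martingale.}
\end{equation}
It is a true martingale because the expected population size is bounded on $[0,T]$.
The same computation and the same first moment bound apply to the McKean--Vlasov
process.
Taking expectations there shows that $(\mu_t)$ satisfies \eqref{eq:FP}, and in
particular is weakly continuous.
By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:ident}
\mu_t=\Phi_{0,t}\mu_0,\qquad G(\mu_T)=U(0,\mu_0).
\end{equation}

\begin{prop}\label{prop:step}
Let $0<h:=t-s\leq N^{-2}$.
On the event $\{\|\mu^N_s\|\leq R\}$,
\[
\big|\E[U(t,\mu^N_t)\,|\,\cF_s]-U(s,\mu^N_s)\big|\leq C_R\,\varepsilon,
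\qquad
\varepsilon:=\frac hN+\E\big[(\bM_t-\bM_s)^2\,\big|\,\cF_s\big].
\]
\end{prop}

\begin{proof}
All expectations in this proof are conditional on $\cF_s$, and we write $C$ for $C_R$.
The labels and positions of the living particles are then fixed.
Number these particles $1,\dots,n$, so that $n\leq RN$ and
$\lambda:=\mu^N_s=\frac1N\sum_j\delta_{x_j}$.
Put $\Lambda:=\Lambda_{s,t}$.
Lemma~\ref{lem:branch} and Doob's inequality give
\begin{equation}\label{eq:Lambda}
\E[\Lambda\,|\,\cW]\leq Ch,\qquad\E\Lambda^2\leq C\varepsilon .
\end{equation}

\emph{Step 1: comparison with independent particles.}
Let $X^j$ be the path of particle $j$, continued after its death by the same equation
\eqref{eq:motion} with environment $\mu^N$.
Set
\[
Y^j:=x_j+\int_s^t\sigma(r,x_j,\lambda)\,\d W^j_r,\qquad
\tilde\mu:=\frac1N\sum_{j=1}^n\delta_{Y^j}.
\]
For $r\in[s,t]$, the measures $\mu^N_r$ and $\frac1N\sum_j\delta_{X^j_r}$ differ only by
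particles which were born or died after time $s$.
Their distance is therefore at most $\Lambda$.
As $\|\delta_x-\delta_y\|\leq|x-y|$ and $\E|X^j_r-x_j|^2\leq Ch$, it follows that
\begin{equation}\label{eq:incr}
\E\|\mu^N_r-\lambda\|\leq C\sqrt h,\qquad
\E\|\mu^N_r-\lambda\|^2\leq C(h+\varepsilon).
\end{equation}
Since $b$ is bounded, $\sigma$ is Lipschitz and $h\leq N^{-2}$, It\^o's isometry gives
\[
\E|X^j_t-Y^j|^2
\leq Ch^2+C\int_s^t\E\big[|X^j_r-x_j|^2+\|\mu^N_r-\lambda\|^2\big]\,\d r
\leq Ch(h+\varepsilon)\leq\frac{C\varepsilon}N .
\]
The error $\rho:=\|\mu^N_t-\tilde\mu\|$ is at most
$\Lambda+\frac1N\sum_j|X^j_t-Y^j|$.
With \eqref{eq:Lambda}, we obtain
\begin{equation}\label{eq:rho}
\E\rho^2\leq C\varepsilon,\qquad
\E\big[\E[\rho\,|\,\cW]^2\big]\leq\frac{C\varepsilon}N .
\end{equation}

\emph{Step 2: revealing the Brownian motions one at a time.}
For $0\leq j\leq n$, let
\[
\cG_j:=\cF_s\vee\sigma(W^1,\dots,W^j),\qquad
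S_j:=\E[\mu^N_t\,|\,\cG_j],\qquad\rho_j:=\E[\rho\,|\,\cG_j],
\]
and let $S_{n+1}:=\mu^N_t$.
Then $(S_j)$ is a measure-valued martingale.
Since $\cG_j\subset\cF_s\vee\cW$, estimates \eqref{eq:Lambda} and \eqref{eq:rho} give
$\|S_j\|\leq R+Ch$ and $\E\rho_j^2\leq C\varepsilon/N$ for $j\leq n$.

The measure $S_j$ is within distance $\rho_j$ of $\E[\tilde\mu\,|\,\cG_j]$.
Because $Y^j$ depends only on $W^j$, the $j$th increment of the latter martingale is
$\frac1N(\delta_{Y^j}-\E\delta_{Y^j})$, and $\E[\tilde\mu\,|\,\cG_n]=\tilde\mu$.
Therefore
\begin{align*}
\|S_j-S_{j-1}\|&\leq\tfrac1N\big(|Y^j-x_j|+\E|Y^j-x_j|\big)+\rho_j+\rho_{j-1},
\qquad1\leq j\leq n,\\
\|S_{n+1}-S_n\|&\leq\rho+\rho_n .
\end{align*}
Applying \eqref{eq:mart} to each increment, we find
\[
\big|\E U(t,\mu^N_t)-U(t,S_0)\big|
\leq C\sum_{j=1}^{n+1}\E\|S_j-S_{j-1}\|^2
\leq Cn\Big(\frac h{N^2}+\frac\varepsilon N\Big)+C\varepsilon\leq C\varepsilon .
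\]

\emph{Step 3: the mean.}
Let $\lambda_r:=\Phi_{s,r}\lambda$ and $|f|_3\leq1$.
By \eqref{eq:mp} and \eqref{eq:FP},
\[
\la f,S_0-\lambda_t\ra
=\int_s^t\E\Big[\la A_{r,\mu^N_r}f,\mu^N_r-\lambda_r\ra
+\la(A_{r,\mu^N_r}-A_{r,\lambda_r})f,\lambda_r\ra\Big]\,\d r .
\]
By \eqref{eq:A}, the integrand is bounded by $C\,\E\|\mu^N_r-\lambda_r\|$.
This is at most $C\sqrt h$, by \eqref{eq:incr} and Lemma~\ref{lem:flow}(ii).
Thus $\|S_0-\lambda_t\|_*\leq Ch^{3/2}\leq Ch/N$.
Now \eqref{eq:U} and \eqref{eq:lip} give
\[
|U(t,S_0)-U(s,\lambda)|=|U(t,S_0)-U(t,\lambda_t)|\leq Ch/N,
\]
which together with Step 2 proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Following \cite{JT}, we join $\mu_0$ to $\mu^N_0$ by the martingale
\[
\nu_j:=\frac1N\sum_{i\leq j}\zeta_i+\Big(1-\frac jN\Big)\mu_0,\qquad0\leq j\leq N.
\]
Its increments are $(\zeta_j-\mu_0)/N$, so $\sum_j\E\|\nu_j-\nu_{j-1}\|^2\leq C/N$.
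Choose $h\leq N^{-2}$ with $T/h$ an integer, and consider the finite sequence
\[
U(0,\nu_0),\ \dots,\ U(0,\nu_N),\ U(h,\mu^N_h),\ U(2h,\mu^N_{2h}),\ \dots,\ U(T,\mu^N_T).
\]
It is adapted to the filtration formed by $\sigma(\zeta_1,\dots,\zeta_j)$ for $j<N$,
followed by $\cF_0,\cF_h,\dots,\cF_T$.
Its first term is $G(\mu_T)$, by \eqref{eq:ident}, and its last term is $G(\mu^N_T)$.

To control the masses, put
\[
\xi:=\max_{j\leq N}\big|\|\nu_j\|-\|\mu_0\|\big|+\sup_{t\leq T}|\bM_t| .
\]
The masses $\|\nu_j\|$ form a real martingale, so Doob's inequality and
Lemma~\ref{lem:branch} give $\E\xi^2\leq C(1+V_N)/N$.
By \eqref{eq:L2} and $\|\mu^N_t\|\leq\|\nu_N\|+\Lambda_{0,T}$, all the measures in the
sequence have mass at most $C_0(1+\xi)$, for a constant $C_0$ with the same dependence
as $C$.

Take $R:=2C_0$, and stop the sequence at the first measure whose mass exceeds $R$, if
there is one.
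This can happen only when $\xi>1$.
By \eqref{eq:U}, stopping therefore changes the last term by at most
$C(1+\xi)\mathbf 1_{\{\xi>1\}}\leq2C\xi^2$.
The expected increments of the stopped sequence are bounded by \eqref{eq:mart} for the
first $N$ steps, and by Proposition~\ref{prop:step} for the others.
Adding them up, we obtain
\[
\big|G(\mu_T)-\E[G(\mu^N_T)]\big|
\leq C\Big(\E\xi^2+\sum_{j=1}^N\E\|\nu_j-\nu_{j-1}\|^2+\frac TN+\E\bM_T^2\Big)
\leq\frac{C(1+V_N)}N .
\]
The last assertion of the theorem follows from $\sup_t\E\|\mu^N_t\|\leq C$.
\qed

\appendix

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Assertion (i) follows from the Markov property and It\^o's formula.
The process
\[
\Xi^{x,\alpha}_t:=\Big(X^{s,x}_t,\ \int_s^tc(r,X^{s,x}_r,\alpha_r)\,\d r\Big)
\]
solves an ordinary SDE with coefficients $\hat b=(b,c)$ and $\hat\sigma=(\sigma,0)$.
Let $\psi$ be a smooth compactly supported function equal to $e^z$ on $[-LT,LT]$, and
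let $\hat f(y,z):=f(y)\psi(z)$.
Then $P^\alpha_{s,t}f(x)=\E\hat f(\Xi^{x,\alpha}_t)$, and $|\hat f|_k\leq C|f|_k$ for
$k=1,3$.
It\^o's isometry and Gronwall's lemma give
\begin{gather*}
\E|\Xi^{x,\alpha}_t-(x,0)|^2\leq C(t-s),\\
\E|\Xi^{x,\alpha}_t-\Xi^{y,\beta}_t|^2\leq C|x-y|^2+C\int_s^t\|\alpha_r-\beta_r\|^2\,\d r .
\end{gather*}
These bounds prove (iii), and (ii) for $k=1$.

For $k=3$, we use the following standard result \cite[Chapter 2, Section 8]{Krylov}.
If the coefficients of an SDE are measurable in time, bounded, and have bounded
continuous space derivatives of orders one and two, then the solution is twice
differentiable in its starting point in every $L^p$, and the derivatives solve the
formally differentiated equations.
Here $J:=D_x\Xi$ and $H:=D_x^2\Xi$ have constant initial values and satisfy
\begin{align*}
\d J&=D\hat b\,J\,\d r+D\hat\sigma\,J\,\d W,\\
\d H&=\big(D\hat b\,H+D^2\hat b[J,J]\big)\,\d r
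+\big(D\hat\sigma\,H+D^2\hat\sigma[J,J]\big)\,\d W .
\end{align*}
The first two derivatives of $\hat b$ and $\hat\sigma$ are bounded and Lipschitz.
The inequalities of Burkholder--Davis--Gundy, H\"older and Gronwall show that $\Xi$ is
Lipschitz in $x$ in every $L^p$, and then that $J$ and $H$ are bounded and Lipschitz in
$x$ in every $L^p$, uniformly in $s,t,\alpha$.
Hence
\[
DP^\alpha_{s,t}f=\E\big[D\hat f(\Xi_t)J_t\big],\qquad
D^2P^\alpha_{s,t}f=\E\big[D^2\hat f(\Xi_t)[J_t,J_t]+D\hat f(\Xi_t)H_t\big]
\]
are bounded and Lipschitz, with constants at most $C|f|_3$.
\qed

\section{The role of the offspring variance}\label{app:example}

Take $b=0$, $\sigma=I_d$, $\gamma=1$ and a fixed offspring law with mean $1$, so that
$c=0$.
Start from one particle with a standard Gaussian position, and let
$G(\mu):=e^{-\|\mu\|}$.
Then $\delta_\mu G=-G$ and $\delta_\mu^2G=G$, and all the hypotheses listed in
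\cite[Theorem 2.17]{CRT} hold.

The $N$ families are independent, and $Z:=\#K_T$ has mean $1$.
Thus $G(\mu_T)=e^{-1}$ and $\E[G(\mu^N_T)]=e^{-1}(1+a_N)^N$, where
\[
a_N:=\E\Big[e^{-(Z-1)/N}-1+\frac{Z-1}N\Big].
\]
The integrand is nonnegative.
The inequality $(1+a_N)^N\geq1+Na_N$ and Fatou's lemma give
\[
\liminf_{N\to\infty}N\big(\E[G(\mu^N_T)]-G(\mu_T)\big)\geq\frac{\mathrm{Var}(Z)}{2e}.
\]
The rate $1/N$ therefore cannot be improved when $p_1\neq1$.
Moreover, given that the ancestor dies before time $T$ and has $l$ children, $Z$ has
mean $l$.
By Jensen's inequality, $\E Z^2\geq(1-e^{-T})\sum_ll^2p_l$.
If the offspring variance is infinite, for instance when $p_l=6/(\pi^2l^3)$ for
$l\geq1$, the lower limit above is $+\infty$ and the error is not $O(1/N)$.

\end{document}
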